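# The Eden conjecture for the Lorenz system with arbitrary parameters, and an upper-bound estimate of the fractal dimension of the Lorenz attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Eden conjecture for the Lorenz system for all $\sigma,b>0$ and $r>1$: the Lyapunov dimension of the global attractor equals that of the origin. The origin also carries the only maximizing ergodic measure. This removes the restriction $b\le 4$ from Leonov's formula. We then show that, whenever the Lyapunov dimension exceeds 2, the fractal dimension of the global attractor is strictly smaller than it. For the classical Lorenz attractor, using Tucker's theorem, we lower the rigorous estimate of the Hausdorff and fractal dimensions from $2.4013$ to $2.234$.

## I. Lorenz system and time averages on its global attractor

We study the Lorenz system [1]

$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=-bz+xy \tag{1}$$

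with arbitrary $\sigma,b>0$ and $r>1$. (For $r\le1$ all solutions tend to the origin.) Put

$$a=\sigma+1,\quad c=\sigma(r-1),\quad D=a+b,\quad \beta=2\sigma-b,\quad \kappa=\beta/b .$$

The flow $\varphi^t$ has divergence $-D$. The vector field points strictly into every large ball centered at $(0,0,r+\sigma)$, and there is a compact global attractor $\mathcal A_{\rm glob}$.

The origin $S_0$ has the eigenvalues $\lambda$, $-b$, $-(a+\lambda)$, where $\lambda>0$ solves $\lambda(\lambda+a)=c$. Note that

$$\lambda>b\iff c>c_0:=b(a+b)\iff \sigma r>(\sigma+b)(b+1).$$

The other two equilibria $S_\pm$ have the characteristic polynomial

$$s^3+Ds^2+b(\sigma+r)s+2\sigma b(r-1).$$

It has no nonnegative real root. By the Hurwitz criterion it is stable when $D\ge2\sigma$.

The well-known substitution $\xi=x/\sqrt2$, $v=\dot\xi$, $w=\sigma z-\xi^2$ is a diffeomorphism of $\mathbb R^3$. With $X=\xi^2$, it turns (1) into

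$$\dot\xi=v,\qquad \dot v=-av+(c-X-w)\xi,\qquad \dot w=-bw+\beta X. \tag{2}$$

The function $H=v^2+\frac12X^2+(w-c)X$ satisfies $\dot H=-2av^2+X\dot w$. Trajectories in $\mathcal A_{\rm glob}$ are bounded in the past, so on them

$$w(0)=\beta\int_{-\infty}^0e^{bt}X(t)\,dt. \tag{3}$$

**Lemma 1.** *If $\beta>0$, then $w\ge0$ and $X\le2c$ on $\mathcal A_{\rm glob}$.*

*Proof.* The first claim follows from (3). Suppose that $X_*=\max_{\mathcal A_{\rm glob}}X>2c$, and put $L=X_*+\frac b\beta(\frac12X_*-c)$. Since $b<2a$, on the attractor

$$\Big(\frac d{dt}+b\Big)(H-Lw)=(b-2a)v^2+\Big(\beta+\frac b2\Big)X(X-X_*)\le0 .$$

Hence $H\le Lw$ there. At a point with $X=X_*$ this gives $X_*(\frac12X_*-c)\le(L-X_*)w$, that is, $w\ge\beta X_*/b$. By (3), $X\equiv X_*$ along the past of this point. The point is therefore an equilibrium with $X_*+w=c$, a contradiction. ∎

Let $\mu$ be an invariant probability measure; it is supported in $\mathcal A_{\rm glob}$. Write $\langle\cdot\rangle$ for the $\mu$-average and set

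$$M=\langle X\rangle,\quad q=\langle X^2\rangle,\quad p=\langle wX\rangle,\quad E=\langle v^2\rangle .$$

The time derivative of any polynomial has zero average (see [2] for a systematic use of such relations). Applying this to $w$, $w^2$, $X$, $\xi v$ and $H$, we get $\langle\xi v\rangle=0$ and

$$\langle w\rangle=\kappa M,\quad \langle w^2\rangle=\kappa p,\quad q+p=cM+E,\quad 2aE=\langle X\dot w\rangle=b(\kappa q-p). \tag{4}$$

If $E=0$, then $v$ vanishes on the support of $\mu$, and by (3) this support consists of equilibria. If $M=0$, then $\mu=\delta_{S_0}$.

**Lemma 2.** *If $\beta\le0$, then $E=0$. If $\beta>0$, then $p\ge0$ and*

$$(1+\kappa)E\le\kappa q-p,\qquad q+(2+\kappa)p\le(1+\kappa)cM,\qquad (1+\kappa)M\le c. \tag{5}$$

*If $\beta>0$ and $E>0$, then also*

$$\frac pq\ge\frac{ab}{4c}. \tag{6}$$

*Proof.* We have $\langle\dot w^2\rangle=\beta\langle X\dot w\rangle=2a\beta E$. For $\beta<0$ this gives $E=0$. For $\beta=0$ it gives $\dot w=0$ almost everywhere, so $E=0$ by (4).

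Let $\beta>0$. The first inequality in (5) follows from (4) and $2a>2\sigma=b(1+\kappa)$. Substituting it into $cM=q+p-E$ gives the second. The second reads $\langle(X+w)^2\rangle\le c\langle X+w\rangle$, which implies the third.

Averaging the derivatives of $wX$ and $X^2$ gives $aE=-\langle\xi v\,(w-\frac pqX)\rangle$. By the Cauchy–Schwarz inequality, Lemma 1 and (4),

$$a^2E^2\le 2cE\Big(\kappa p-\frac{p^2}q\Big)=\frac{4ac}{b}\,\frac pq\,E^2 .$$

This is (6). ∎

## II. Lyapunov dimension and the Eden conjecture for all parameters

Let $\Phi(t,u)$ be the derivative of $\varphi^t$ at $u$, with singular values $\alpha_1\ge\alpha_2\ge\alpha_3$. For $d=j+s$ with $j$ an integer and $s\in[0,1]$, put $\omega_d=\alpha_1\cdots\alpha_j\alpha_{j+1}^s$. Following [3], the Lyapunov dimension of a compact invariant set $K$ is

$$\dim_{\rm L}K=\inf_{t>0}\ \sup_{u\in K}\ \max\{d\in[0,3]:\ \omega_d(\Phi(t,u))\ge1\}.$$

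The inner maximum is the Kaplan–Yorke formula for the finite-time exponents. The Hausdorff dimension and the fractal (upper box-counting) dimension satisfy $\dim_{\rm H}K\le\dim_{\rm F}K\le\dim_{\rm L}K$ [4].

Eden conjectured that for (1) the largest local Lyapunov dimension is attained at $S_0$ [5]. Leonov proved this on a parameter domain containing the classical values $\sigma=10$, $b=8/3$, $r=28$ [6]. The domain was enlarged in [7], where it is described by algebraic conditions.

For $b\le4$, Leonov then obtained the exact formula when $\lambda\ge b$, and convergence to equilibria when $\lambda<b$ [8] (see also [9]). The report [10] states this formula. For the classical values it also derives the lower bound $2.0678$ from a numerically stabilized periodic orbit. Sum-of-squares methods [11] give numerical bounds at fixed parameter values.

Our main estimate needs no restriction on the parameters. Let $\chi_1\ge\chi_2\ge\chi_3$ be the Lyapunov exponents of an ergodic measure; their sum is $-D$.

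**Theorem 1.** *For all $\sigma,b>0$ and $r>1$, every ergodic measure $\mu\ne\delta_{S_0}$ satisfies*

$$\chi_1+\chi_2<\max\{\lambda-b,\,0\}.$$

*Proof.* Suppose that $b\ge2\sigma$, or that $b>a$ and $E=0$. Then $\mu$ is concentrated at $S_+$ or $S_-$. These are stable because $D>2\sigma$, so the claim holds. In the remaining cases $\beta>0$ and $M>0$.

*A family of quadratic forms.* Put

$$\Lambda=\max\{\lambda,b\},\qquad C=\Lambda(\Lambda+a)=\max\{c,c_0\},\qquad \Delta=C-c\ge0 .$$

Choose $\theta>0$ and $m\ge b$ such that $A=C+m(a-m)>0$. For a solution $(\delta\xi,\delta v,\delta w)$ of the linearization of (2), set

$$e_1=\sqrt A\,\delta\xi,\qquad e_2=\delta v+(a-m)\delta\xi,\qquad e_3=(\delta w+\theta\xi\,\delta\xi)/\sqrt\theta .$$

On $\mathcal A_{\rm glob}$ the norm $|e|$ is uniformly equivalent to the Euclidean one. Differentiation gives

$$\begin{aligned}
\dot e_1&=-(a-m)e_1+\sqrt A\,e_2,\\
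\dot e_2&=\tfrac{A-Y}{\sqrt A}\,e_1-me_2-\sqrt\theta\,\xi e_3,\\
\dot e_3&=\tfrac{\Gamma}{\sqrt A}\,e_1+\sqrt\theta\,\xi e_2-be_3,
\end{aligned}$$

where

$$Y=\Delta+Y_0,\qquad Y_0=(3-\theta)X+w,\qquad \Gamma=\frac{(2\beta+\theta(b+m-a))\xi+\theta v}{\sqrt\theta}.$$

The terms containing $\sqrt\theta\,\xi$ cancel in $\frac d{dt}|e|^2$. Since $b\le m$,

$$-\frac d{dt}\ln|e|\le\frac a2+\sqrt{\Big(m-\frac a2\Big)^2+\frac{(2A-Y)^2+\Gamma^2}{4A}} .$$

We apply this to a solution with exponent $\chi_3$. The ergodic theorem, Jensen's inequality and the identity $(m-\frac a2)^2+A=(\Lambda+\frac a2)^2$ give

$$\chi_1+\chi_2=-D-\chi_3\le-b-\frac a2+\sqrt{\Big(\Lambda+\frac a2\Big)^2-\frac{\Psi}{4A}},$$

where $\Psi=\langle4AY-Y^2-\Gamma^2\rangle$. It therefore suffices to choose $\theta$ and $m$ so that $\Psi>0$.

With $T=(2\beta+\theta(b+m-a))^2/\theta$, we have

$$\Psi=\Delta\big(4A-\Delta-2\langle Y_0\rangle\big)+4A\langle Y_0\rangle-TM-\langle Y_0^2\rangle-\theta E. \tag{7}$$

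*Case 1: $b\le a$.* Take $\theta=2$ and $m=\max\{b,1\}$. Then $A\ge C$, $T=2(\sigma+m-1)^2$ and $Y_0=X+w$. By (4) and (5),

$$\langle Y_0\rangle=(1+\kappa)M\le c,\qquad \langle Y_0^2\rangle\le(1+\kappa)cM,\qquad E\le\frac{\kappa q}{1+\kappa}\le\kappa cM .$$

Hence the first term of (7) is nonnegative, and

$$\Psi/M\ge(3+\kappa)C+4(1+\kappa)m(a-m)-2(\sigma+m-1)^2 .$$

If $b\le1$, the last two terms add up to $8\sigma^2/b-2\sigma^2>0$. If $1<b\le a$, we use $C\ge c_0$ and $(1+\kappa)b=2\sigma$ to get

$$\Psi/M\ge2(3\sigma+3b-1)+8\sigma(a-b)>0 .$$

*Case 2: $a<b<2\sigma$ and $E>0$.* Take $\theta=1$ and $m=b$. Then $A=C-b(b-a)\ge2ab$ and $T=(2b(1+\kappa)-a)^2$. Moreover,

$$0<\kappa<1,\qquad 1<k:=\frac ba<\frac2{1+\kappa}.$$

Put $\tau=c_0/C\in(0,1]$ and $\varepsilon=\frac{1+\kappa}{4(3+\kappa)}$. By (6),

$$\frac pq\ge\frac{\tau}{4(1+k)}\ge\tau\varepsilon .$$

Here $\langle Y_0\rangle=(2+\kappa)M$ and $\langle Y_0^2\rangle=4q+(4+\kappa)p$. The first two inequalities in (5) yield

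$$\langle Y_0^2\rangle+E\le Q(p/q)\,cM,\qquad Q(\eta)=\frac{4+5\kappa+(3+5\kappa+\kappa^2)\eta}{1+(2+\kappa)\eta}.$$

The function $Q$ is decreasing and convex for $\eta\ge0$, because $3+5\kappa+\kappa^2<(2+\kappa)(4+5\kappa)$. Thus (7) gives

$$\Psi\ge\Delta\Big[4A-\Delta-\big(4+2\kappa-Q(\tau\varepsilon)\big)M\Big]+M\Big[4A(2+\kappa)-T-Q(\tau\varepsilon)C\Big]. \tag{8}$$

We shall use the value

$$Q(\varepsilon)=\frac{\kappa^3+26\kappa^2+84\kappa+51}{\kappa^2+7\kappa+14}>3+2\kappa .$$

If $\Delta>0$, then $\tau=1$ and $A=2ab$. In that case $4A-\Delta=8ab-c_0+c>c\ge M$, since $c_0<3ab$. So the first term of (8) is always nonnegative.

The second bracket in (8), divided by $C$, equals

$$8+4\kappa-Q(\tau\varepsilon)-\tau\left[4(2+\kappa)\frac{k-1}{k+1}+\frac{2k(1+\kappa)-1}{k}\cdot\frac{2k(1+\kappa)-1}{k+1}\right].$$

All three fractions in the square bracket are positive and increase with $k$. Replacing $k$ by $2/(1+\kappa)$, we bound the whole expression from below by

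$$G(\tau)=8+4\kappa-Q(\tau\varepsilon)-\tau\,\frac{(5+\kappa)^2}{2(3+\kappa)} .$$

The function $G$ is concave, $G(0)=4-\kappa>0$, and

$$G(1)=\frac{5\kappa^4+21\kappa^3+7\kappa^2-25\kappa+16}{2(3+\kappa)(\kappa^2+7\kappa+14)} .$$

By the inequality of arithmetic and geometric means, $21\kappa^3+8+8\ge33\kappa$, so $G(1)>0$. Hence $G>0$ on $[0,1]$ and $\Psi>0$. ∎

The choice $\theta=2$, $m=b$ is Leonov's change of variables [6, 7], and the averaged identities (4) play the role of his Lyapunov functions. That choice cannot cover all parameters. For $\sigma=10$, $b=18$, $r=54$ it gives $\Psi<0$ at $S_\pm$, where the derivative of any Lyapunov function vanishes. The additional ingredients here are the parameter $\theta$ and the nonlinear inequality (6).

**Theorem 2.** *For all $\sigma,b>0$ and $r>1$ we have $\dim_{\rm L}\mathcal A_{\rm glob}=\dim_{\rm L}S_0=d_0$, where*

$$d_0=\begin{cases}3-\dfrac{2(\sigma+b+1)}{\sigma+1+\sqrt{(\sigma-1)^2+4\sigma r}},&\sigma r\ge(\sigma+b)(b+1),\\[3mm] 1+\dfrac{\lambda}{\min\{b,\ \sigma+1+\lambda\}},&\sigma r<(\sigma+b)(b+1).\end{cases}$$

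*In addition:*

1. *A compact invariant set $K$ has $\dim_{\rm L}K=d_0$ if $S_0\in K$, and $\dim_{\rm L}K<d_0$ otherwise.*
2. *$\lim_{t\to\infty}\frac1t\ln\max_{u\in\mathcal A_{\rm glob}}\|\Phi(t,u)\|=\lambda$.*
3. *If $\sigma r<(\sigma+b)(b+1)$, every solution tends to an equilibrium.*

*Proof.* Put $\Sigma_d(\mu)=\chi_1+\dots+\chi_j+s\chi_{j+1}$. This is a concave function of $d$ that vanishes at $d=0$. The function $\omega_d$ is submultiplicative. By the uniform subadditive ergodic theorem [12], every compact forward-invariant set $K$ therefore satisfies

$$\lim_{t\to\infty}\frac1t\ln\max_{u\in K}\omega_d(\Phi(t,u))=\max_{\mu}\Sigma_d(\mu). \tag{9}$$

The maximum is over the ergodic measures on $K$, and it is attained. For $\delta_{S_0}$ we have $\Sigma_{d_0}=0$, and $\Sigma_d<0$ for $d>d_0$.

Let $\mu\ne\delta_{S_0}$. If $\chi_1>0$, then $\chi_2\ge0$. Indeed, a measure not concentrated at an equilibrium has a zero exponent, and unstable eigenvalues at $S_\pm$ form a complex pair. So Theorem 1 gives

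$$\chi_1\le\max\{\lambda-b,0\}. \tag{10}$$

If $\lambda\ge b$, then $d_0=2+s$ with $s=(\lambda-b)/(\lambda+a)$, and

$$\Sigma_{d_0}(\mu)=(1-s)(\chi_1+\chi_2)-sD<(1-s)(\lambda-b)-sD=0 .$$

If $\lambda<b$, then $d_0=1+s$ with $0<s<1$, and

$$\Sigma_{d_0}(\mu)=(1-s)\chi_1+s(\chi_1+\chi_2)<0 .$$

Thus the right-hand side of (9) is negative for every $d>d_0$, and $\dim_{\rm L}K\le d_0$. Weyl's inequality gives $\omega_{d_0}(\Phi(t,S_0))\ge1$ for all $t$, so equality holds when $S_0\in K$.

If $S_0\notin K$, then (9) is negative at $d=d_0$. Hence $\max_K\omega_{d_0}<1$ for some $t$. The same holds for a slightly smaller $d$, which proves claim 1. Claim 2 follows from (9) with $d=1$ and from (10).

For claim 3 we use the argument of Smith [13]. If $\lambda<b$, then (9) with $d=2$ shows that some $\varphi^{t}$ uniformly contracts areas in a large absorbing ball. This property persists under $C^1$-small perturbations of the field. It excludes closed orbits, since a disc spanning such an orbit would be mapped to spanning surfaces of arbitrarily small area. By Pugh's closing lemma [14], every nonwandering point is an equilibrium. An $\omega$-limit set is connected, so it is a single equilibrium. ∎

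## III. Fractal dimension and returns to the plane $z=27$

By Theorem 2, no sharper computation of $\dim_{\rm L}$ can improve the dimension estimate for a set containing $S_0$. However, the only maximizing measure has zero entropy, and this allows us to go below $d_0$.

Call a compact invariant set an *attractor* if it uniformly attracts a neighborhood of itself. We use the following form of Yomdin's theorem [15].

> Let $F$ be a $C^\infty$ map of a compact manifold, $\Pi$ a $C^\infty$ image of the unit square, and $\epsilon>0$. There is a radius $\rho>0$ such that, for every Bowen ball $B_n$ of length $n$ and radius $\rho$, the set $F^n(\Pi\cap B_n)$ is covered by $O(e^{\epsilon n})$ images of the unit square under 1-Lipschitz maps. The constant does not depend on $n$ or $B_n$.

To apply results stated for compact manifolds, we cut off the field (1) outside a large ball and place it on a torus. The next lemma combines Yomdin's count with volume contraction and serves only as a tool.

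**Lemma 3.** *If $K$ is an attractor of (1) with topological entropy $h$, then $\dim_{\rm F}K\le2+h/(h+D)$.*

*Proof.* Let $F=\varphi^1$. Let $U\supset K$ be a finite union of closed cubes that is uniformly attracted to $K$. The set $\bigcup_{t\ge0}\varphi^t(U)$ is compact and forward invariant, and all its invariant measures are supported in $K$. By the variational principle its entropy is $h$, so it is covered by $O(e^{(h+\epsilon)n})$ Bowen balls of radius $\rho$.

Apply Yomdin's theorem to the faces of the cubes. It shows that $F^n(\partial U)$ meets $O(e^{(h+2\epsilon)n}\delta^{-2})$ cells of a cubic grid of step $\delta<1$.

Any other cell that meets $K\subset F^n(U)$ lies inside $F^n(U)$, whose volume is $e^{-Dn}\operatorname{vol}U$. Hence $K$ meets

$$O\big(e^{(h+2\epsilon)n}\delta^{-2}+e^{-Dn}\delta^{-3}\big)$$

cells. Take $n=\lceil|\ln\delta|/(D+h+2\epsilon)\rceil$, and let $\delta\to0$ and then $\epsilon\to0$. ∎

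**Theorem 3.** *If $\sigma r>(\sigma+b)(b+1)$, then $\dim_{\rm F}\mathcal A_{\rm glob}<\dim_{\rm L}\mathcal A_{\rm glob}$.*

*Proof.* Here $d_0=2+(\lambda-b)/(\lambda-b+D)$. By Lemma 3 it suffices to show that $h<\lambda-b$, and we may assume $h>0$.

Metric entropy is upper semicontinuous for $C^\infty$ maps [16], so some ergodic measure on $\mathcal A_{\rm glob}$ has entropy $h$. By Ruelle's inequality [17] it has $\chi_1>0$. It also has a zero exponent and a negative sum of exponents, so $\chi_2=0$. Ruelle's inequality and Theorem 1 now give $h\le\chi_1+\chi_2<\lambda-b$. ∎

For the rest of this section, $\sigma=10$, $b=8/3$, $r=28$. We use the following result of Tucker [18], proved with computer assistance (see also the account in [19]).

> System (1) has an attractor $\mathcal A\ni S_0$. There is a compact set $N\subset\{z=27\}$, crossed transversally downwards, which is met infinitely often by every trajectory in $\mathcal A$ that does not tend to $S_0$. The return map $P$ to $N$ preserves a uniformly contracted foliation. The quotient is an interval map with one discontinuity and two monotone branches.

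Contracted fibres carry no entropy, so every $P$-invariant measure has entropy at most $\ln2$. It remains to bound the frequency of returns. We do this analytically, by a variant of Lyapunov's inequality for the distance between zeros.

**Lemma 4.** *Let $t_0<t_1<t_2$ be consecutive zeros of $\zeta=z-27$ along a trajectory, with $\zeta>0$ on $(t_0,t_1)$ and $\zeta<0$ on $(t_1,t_2)$. Then one of these two intervals, call it $I$, satisfies*

$$|I|\int_Ix^2\,dt\ge2 .$$

*Proof.* Differentiating the third equation of (1), we obtain

$$\ddot\zeta+b\dot\zeta=W-x^2\zeta,\qquad W=(10y-x)(y-x).$$

Where $x\ne0$, put $\gamma=y/x-1$ and $g(\gamma)=9\gamma+10\gamma^2$. Then

$$W=x^2g(\gamma),\qquad \dot x=10\gamma x,\qquad \dot\gamma=-\zeta-g(\gamma)-2\gamma .$$

In particular, $x$ cannot vanish while $\gamma$ stays bounded. Also, $g\le0$ exactly on $[-0.9,0]$. Once $I$ is chosen, we write $R=\max_I|\zeta|$.

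*Suppose $W(t_1)\le0$*, and take $I=(t_1,t_2)$. If $x(t_1)=0$, then $y(t_1)=0$ and the trajectory lies on the $z$-axis, where $\zeta$ has at most one zero. So $x(t_1)\neq0$ and $\gamma(t_1)\in[-0.9,0]$.

Let $\gamma_R>0$ solve $g(\gamma_R)=R$. On $I$ we have $\dot\gamma>0$ at $\gamma=-0.9$ and $\dot\gamma<0$ at $\gamma=\gamma_R$. Hence $\gamma$ stays in $[-0.9,\gamma_R]$, and $W\le Rx^2$ on $I$.

*Suppose $W(t_1)>0$*, and take $I=(t_0,t_1)$. We claim that $W\ge-Rx^2$ on $I$. Otherwise, at some time in $I$ we have $x\ne0$ and $\gamma=\gamma_*\in(-0.9,0)$ with $g(\gamma_*)<-R$.

On $I$ we have $\dot\gamma>0$ at $\gamma=\gamma_*$ and $\dot\gamma<0$ at $\gamma=0$. So $\gamma$ stays in $[\gamma_*,0]$ up to time $t_1$. This gives $W(t_1)\le0$, a contradiction.

In both cases the function $f=|\zeta|$ vanishes at the ends of $I$ and satisfies

$$-\ddot f-b\dot f\le2Rx^2\quad\text{on } I .$$

Identify $I$ with $(0,\ell)$. The Dirichlet Green function of this operator with pole at $s$ is nonnegative. Its maximum is attained at the pole and equals

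$$\frac2b\Big(\coth\frac{bs}2+\coth\frac{b(\ell-s)}2\Big)^{-1}\le\frac{s(\ell-s)}{\ell}\le\frac\ell4 .$$

Therefore $R\le\frac\ell4\cdot2R\int_Ix^2\,dt$. ∎

**Theorem 4.** *The classical Lorenz attractor $\mathcal A$ has topological entropy at most $6\ln2$, and*

$$\dim_{\rm H}\mathcal A\le\dim_{\rm F}\mathcal A\le2+\frac{18\ln2}{41+18\ln2}<2.234 .$$

*Proof.* Let $\mu$ be an ergodic measure on $\mathcal A$ with positive entropy. Let $\nu$ be the number of returns to $N$ per unit time along a $\mu$-typical trajectory.

Lemma 4 assigns to each return an interval $I$, and these intervals are disjoint. On each of them,

$$\int_I(x^2+72)\,dt\ge2\Big(72\,|I|\int_Ix^2\,dt\Big)^{1/2}\ge24 .$$

By (5), $\langle x^2\rangle=2M\le b(r-1)=72$. The ergodic theorem gives $24\nu\le144$, so $\nu\le6$.

By Abramov's formula the entropy of $\mu$ is at most $\nu\ln2\le6\ln2$. The variational principle and Lemma 3 with $D=41/3$ complete the proof. ∎

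## IV. Conclusion

For the Lorenz system, the Eden conjecture holds for all $\sigma,b>0$ and $r>1$. The Lyapunov dimension of the global attractor is given by Theorem 2, including the range where it is less than 2. For the classical parameter values we have obtained

$$\dim_{\rm L}\mathcal A_{\rm glob}=\dim_{\rm L}\mathcal A=\dim_{\rm L}S_0=2.4013\ldots>\dim_{\rm F}\mathcal A_{\rm glob},$$

$$\dim_{\rm H}\mathcal A\le\dim_{\rm F}\mathcal A<2.234 .$$

The equality for $\mathcal A$ already follows from [6] and [18], because $S_0\in\mathcal A$. The strict inequality between the Lyapunov dimensions of a local and the global attractor, written in [10], holds exactly when the local attractor avoids $S_0$.

To our knowledge, $2.4013\ldots$ was the best rigorous upper bound for $\dim_{\rm H}\mathcal A$. The smaller value $2.058$ in the second paper of [8] rests on a numerically estimated exponent and concerns an attractor without equilibria. The numerical value of the dimension is about $2.06$ [20], so Theorem 4 closes roughly half of the gap.

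Theorems 1–3 use no computer assistance, and Theorem 4 uses it only through Tucker's theorem. The gap in Theorem 3 is not explicit. A numerical bound below $d_0$ for the whole global attractor remains open.

## References

1. E. N. Lorenz, J. Atmos. Sci. **20**, 130 (1963).
2. D. Goluskin, J. Nonlinear Sci. **28**, 621 (2018).
3. N. V. Kuznetsov, Phys. Lett. A **380**, 2142 (2016).
4. A. Douady and J. Oesterlé, C. R. Acad. Sci. Paris A **290**, 1135 (1980); B. Hunt, Nonlinearity **9**, 845 (1996).
5. A. Eden, Ph.D. thesis, Indiana University (1989), p. 98; see also A. Eden, C. Foias and R. Temam, J. Dynam. Differential Equations **3**, 133 (1991).
6. G. A. Leonov, St. Petersburg Math. J. **13**, 453 (2002).
7. G. A. Leonov, N. V. Kuznetsov, N. A. Korzhemanova and D. V. Kusakin, Commun. Nonlinear Sci. Numer. Simul. **41**, 84 (2016).
8. G. A. Leonov, *Lyapunov functions in the global analysis of chaotic systems*, Ukrainian Math. J. **70** (2018); *Hausdorff–Lebesgue dimension of attractors*, arXiv:1704.00035.
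9. N. V. Kuznetsov, T. N. Mokaev, O. A. Kuznetsova and E. V. Kudryashova, Nonlinear Dyn. **102**, 713 (2020).
10. N. V. Kuznetsov, T. N. Mokaev, R. N. Mokaev, O. A. Kuznetsova and E. V. Kudryashova, arXiv:1910.08740.
11. H. Oeri and D. Goluskin, Nonlinearity **36**, 5378 (2023); J. P. Parker and D. Goluskin, arXiv:2510.14870.
12. S. J. Schreiber, J. Differential Equations **148**, 334 (1998); R. Sturman and J. Stark, Nonlinearity **13**, 113 (2000).
13. R. A. Smith, Proc. Roy. Soc. Edinburgh A **104**, 235 (1986); see also M. Y. Li and J. S. Muldowney, SIAM J. Math. Anal. **27**, 1070 (1996).
14. C. C. Pugh, Amer. J. Math. **89**, 1010 (1967).
15. Y. Yomdin, Israel J. Math. **57**, 285 (1987); M. Gromov, Astérisque **145–146**, 225 (1987).
16. S. E. Newhouse, Ann. of Math. **129**, 215 (1989).
17. D. Ruelle, Bol. Soc. Brasil. Mat. **9**, 83 (1978).
18. W. Tucker, Found. Comput. Math. **2**, 53 (2002).
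19. S. Luzzatto, I. Melbourne and F. Paccaut, Commun. Math. Phys. **260**, 393 (2005).
20. D. Viswanath, Physica D **190**, 115 (2004).
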